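\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\numberwithin{equation}{section}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{{\rm e}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\conn}{\longleftrightarrow}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}
\title{Typical distances in spatial preferential attachment networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study graph distances in the spatial preferential attachment model of Jacob and M\"orters. Vertices are born one at a time in a $d$-dimensional torus, and link to older vertices with a probability that increases with their current degree and decreases with their distance. The model is governed by the slope $\gamma\in(0,1)$ of the attachment rule and the decay exponent $\delta>1$ of the spatial profile.

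First, for $\gamma>\delta/(1+\delta)$, we prove that two typical connected vertices in a network of size $n$ are at distance $(4+o(1))\log\log n/\log\rho$, where $\rho=\gamma/(\delta(1-\gamma))$. This settles a problem of Jacob and M\"orters, for which only the upper bound was known. For affine attachment rules and power-law profiles, we show that the distance differs from $4\log\log n/\log\rho$ by an amount that is bounded in probability. Furthermore, we show that distances are of larger order than $\log\log n$ whenever $\gamma\leq\delta/(1+\delta)$.

The proofs compare the network, one scale at a time, with a version of scale-free percolation.
\end{abstract}

\section{Introduction}
\label{sec-intro}

Random graphs with power-law degrees are often \emph{ultra-small}: two typical vertices out of $n$ are joined by a path with of the order of $\log\log n$ edges. Such paths run through vertices of very high degree. In spatial models, these hubs have been produced in two ways. Either the vertices receive independent weights in advance, or the hubs emerge through \emph{preferential attachment}. Distances are much better understood in the first setting. In this paper, we carry the method of weights over to the second, and determine the typical distance up to a bounded error.

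We use the model of Jacob and M\"orters \cite{JM15,JM17}, in its rescaled form. Fix $d\geq1$, let $\T_n=(-n^{1/d}/2,n^{1/d}/2]^d$ be the torus of volume $n$, and write $|x-y|$ for the torus distance. The vertices form a Poisson process $X_n$ of unit intensity on $\T_n\times(0,1]$. We identify a vertex with its position $x$ and call its second coordinate $s_x$ its \emph{birth time}. Unordered pairs of vertices carry independent marks $U_{xy}$, uniform on $[0,1]$. The graph $G_n$ is built in order of birth. When $s_x<s_y$, the vertices $x$ and $y$ are joined by an edge precisely when
\begin{equation}\label{rule}
U_{xy}\leq\varphi\Big(\frac{s_y|x-y|^d}{f(Z_x(s_y-))}\Big),
\end{equation}
where the \emph{indegree} $Z_x(t)$ is the number of neighbors of $x$ born in $(s_x,t]$.

\paragraph{The choice of attachment rule and profile.}
Our standing assumptions are those of \cite{JM17}. The \emph{attachment rule} $f\colon\{0,1,\ldots\}\to(0,\infty)$ is non-decreasing, and $f(k)/k\to\gamma\in(0,1)$. The \emph{profile} $\varphi\colon[0,\infty)\to(0,1)$ is non-increasing, varies regularly at infinity with index $-\delta<-1$, and satisfies $\int_{\R^d}\varphi(|x|^d)\,dx=1$. The degrees then follow a power law with exponent $\tau=1+1/\gamma$. The parameter that governs distances is
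\begin{equation}\label{rho}
\rho=\frac{\gamma}{\delta(1-\gamma)}=\frac1{\delta(\tau-2)},
\end{equation}
and $\rho>1$ precisely when $\gamma>\delta/(1+\delta)$.

Our estimates use one-sided bounds. For a constant $B\geq1$, these are
\begin{align}
f(k)&\leq\gamma k+B,&\varphi(u)&\leq Bu^{-\delta}&&\text{for all }k,u;\tag{U}\label{U}\\
f(k)&\geq\gamma k-B,&\varphi(u)&\geq B^{-1}(1+u)^{-\delta}&&\text{for all }k,u.\tag{L}\label{L}
\end{align}
When we assume one of them, $\gamma\in(0,1)$ and $\delta>1$ denote the exponents in that bound, and $\rho$ is computed from these. They need not be the true exponents. By Potter's bounds \cite{BGT}, \eqref{U} always holds with $(\gamma+\varepsilon,\delta-\varepsilon)$ and \eqref{L} with $(\gamma-\varepsilon,\delta+\varepsilon)$, for small $\varepsilon>0$. Both hold with the true exponents when $f(k)=\gamma k+O(1)$ and $\varphi(u)\asymp u^{-\delta}$ as $u\to\infty$.

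\paragraph{Models with independent weights.}
Deijfen, van der Hofstad and Hooghiemstra \cite{DHH} introduced \emph{scale-free percolation}, where the points of $\mathbb Z^d$ carry i.i.d.\ weights and edges are conditionally independent, with probabilities depending on weights and distance. They prove that distances are doubly logarithmic when the degrees have infinite variance. Their upper bound links the heaviest vertices in a sequence of balls with doubly exponential radii, and uses uniqueness of the infinite component to enter this chain. Their lower bound limits, step by step, how far a path can reach, using connection probabilities truncated at one. We follow this plan.

Replacing $f(Z_x(t))$ in \eqref{rule} by a multiple of $(t/s_x)^\gamma$ gives the \emph{age-based} model, which is of the same type, with weights $1/s_x$. Gracar, L\"uchtrath and M\"orters \cite{GLM} determine when it is robust under percolation, by decomposing paths at their record weights. Gracar, Grauer and M\"orters \cite{GGM} refine this decomposition, and obtain the first-order constant $4/\log\rho$ for distances in a class of models containing the age-based one. Their lower bound needs a product bound on the probability that a set of edges is present.

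\paragraph{Degree-based attachment.}
In non-spatial preferential attachment graphs with $\tau\in(2,3)$, typical distances are $(4+o(1))\log\log n/|\log(\tau-2)|$ \cite{DMM,DomHofHoo}, with bounded fluctuations \cite{JK}. For the spatial model \eqref{rule}, Jacob and M\"orters \cite{JM17} prove robustness when $\rho>1$ and leave two problems. The first is non-robustness for $\rho<1$, recently proved by Gracar and M\"onch \cite{GM}. The second \cite[Remark 3]{JM17} is to show that typical distances for $\rho>1$ are $(4+o(1))\log\log n/\log\rho$. Hirsch and M\"onch \cite{HM} prove the upper bound for affine $f$ and $\varphi(u)=1\wedge\kappa u^{-\delta}$. To our knowledge, the matching lower bound has remained open. The obstacle is that a single young vertex can raise the degrees of many old vertices. Edges are therefore positively correlated, and the probability of a path does not factorize.

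\paragraph{Organization and results.}
In Section \ref{sec-deg}, we bound the indegree of a vertex from above and below. The upper bound shows that paths of length $k$ from a typical vertex are also paths in a graph with independent edges, at the cost of a factor $\e^{O(k)}$ in the connection range. In Section \ref{sec-paths}, we bound the probability that paths in that graph reach heavy vertices. The total cost of the comparison is $\e^{O(k^2)}$, which is negligible next to the doubly exponential growth of the weights.

Section \ref{sec-dist} contains the main results. Corollary \ref{cor-main} confirms the prediction of Jacob and M\"orters in every dimension, for all $f$ and $\varphi$ as above with $\rho>1$. When $f(k)=\gamma k+O(1)$ and $\varphi(u)\asymp u^{-\delta}$, it gives the sharper statement that the typical distance is
$$
\frac{4\log\log n}{\log\rho}+O_{\prob}(1).
$$
This improves the upper bound of \cite{HM} as well, and is more precise than the result of \cite{GGM} for the age-based model. Theorem \ref{thm-small} gives a lower bound of order $\log n/\log\log n$ when $\rho<1$, and also when $\rho=1$ and \eqref{U} holds. The network is thus ultra-small if and only if $\gamma>\delta/(1+\delta)$. Section \ref{sec-disc} lists some open questions.

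\section{Vertex degrees}
\label{sec-deg}

Throughout, $c$ and $C$ denote positive constants that depend only on $d$, $f$, $\varphi$ and the fixed exponents. We use Mecke's formula \cite{LP} to compute expected numbers of vertices and paths by adding points, with fresh marks, to $X_n$. Since $f$ and $\varphi$ are monotone, induction in order of birth shows that adding vertices never removes an edge.

Add a vertex $x$ with birth time $s$. The process $Z_x$ depends only on the vertices younger than $x$ and on their marks $U_{xy}$, which together form a Poisson process. Hence $Z_x$ is a pure birth process, whose rate at time $t$ in state $k$ is
\begin{equation}\label{rate}
\int_{\T_n}\varphi\Big(\frac{t|y|^d}{f(k)}\Big)dy=\frac{f(k)}t\,I\Big(\frac{nt}{f(k)}\Big),\qquad I(r)=\int_{\T_r}\varphi(|y|^d)\,dy .
\end{equation}
By the standing assumptions, $1-Cr^{-c}\leq I(r)\leq1$. Our first result controls
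$$
\Phi_x=\sup_{s_x\leq t\leq1}f(Z_x(t))\,(s_x/t)^\gamma .
$$

\begin{Lemma}[Upper tail of the indegree]\label{lem-up}
Assume that $f(k)\leq\gamma k+B$ for some $\gamma\in(0,1]$. Then, for an added vertex $x$ with any birth time,
$$
\prob(\Phi_x>y)\leq C\e^{-y/2},\qquad y\geq0.
$$
This remains true when up to two further vertices are added.
\end{Lemma}

\begin{proof}
The further vertices contribute at most two edges. By monotonicity, $Z_x\leq Z'+2$, where $Z'$ counts the Poisson vertices that link to $x$ when $f$ is replaced by $f(\cdot+2)$. Put $m=\lceil B/\gamma\rceil+2$. By \eqref{rate}, in the time variable $u=\log(t/s_x)$, the process $Z'+m$ is dominated by a Yule process $Y$ of rate $\gamma$ with $Y(0)=m$. Therefore $\Phi_x\leq\sup_uN(u)$, where $N(u)=\e^{-\gamma u}Y(u)$.

The martingale $N$ converges in $L^1$ to a Gamma$(m,1)$ variable. By Jensen's inequality, $\e^{N/2}$ is a submartingale with mean at most $2^m$. Doob's inequality gives the claim.
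\end{proof}

\begin{Lemma}[Lower tail of the indegree]\label{lem-low}
Assume \eqref{L} and fix $a'\in(0,1)$. For large $n$, an added vertex $x$ with birth time $s\in[n^{-a'},1/2]$ satisfies
$$
\prob\big(Z_x(1/2)<s^{-\gamma}\e^{-y}\big)\leq C/y^2,\qquad 1\leq y\leq\gamma\log(1/s).
$$
\end{Lemma}

\begin{proof}
Since $f(k)\leq k+C$, Lemma \ref{lem-up} applies with exponent one. It shows that
\begin{equation}\label{small}
f(Z_x(t))\leq n^{(1-a')/2}\,t/s\leq n^{(1+a')/2}\,t\qquad\text{for all }t\in[s,1],
\end{equation}
except on an event of probability $C\exp\{-n^{(1-a')/2}/2\}\leq C/y^2$. As long as \eqref{small} holds, the rate \eqref{rate} is at least $(1-\varepsilon_n)f(k)/t$, with $\varepsilon_n=O(n^{-c})$. We may thus couple $Z_x$ with a birth process $Z^-$ having these rates, so that $Z_x\geq Z^-$ on the event \eqref{small}.

Let $N=\lceil s^{-\gamma}\e^{-y}\rceil$. In the time variable $\log(t/s)$, the process $Z^-$ reaches $N$ at time
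$$
T=\sum_{k<N}\frac{E_k}{(1-\varepsilon_n)f(k)},
$$
where the $E_k$ are independent standard exponential variables. As $f(k)\geq f(0)\vee(\gamma k-B)$ and $\varepsilon_n\log N\leq C$, we have $\operatorname{Var}(T)\leq C$ and
$$
\E[T]\leq\gamma^{-1}\log N+C\leq\log(1/(2s))-y/\gamma+C.
$$
Chebyshev's inequality yields $\prob(T>\log(1/(2s)))\leq C/y^2$.
\end{proof}

\section{Paths in the comparison graph}
\label{sec-paths}

In this section we assume \eqref{U} with $\rho\geq1$. Give the vertex $x$ the \emph{weight} $W_x=1/s_x$. Positions and weights form a Poisson process on $\T_n\times[1,\infty)$ with intensity $\mu=dx\,w^{-2}dw$. For $R>0$, let
$$
\psi_R(x)=1\wedge\big(R/|x|^d\big)^\delta .
$$
For $K\geq1$, the \emph{comparison graph} $H_K$ has the same vertices and marks as $G_n$. Two vertices with $W_x\geq W_y$ are adjacent in $H_K$ when
$$
U_{xy}\leq\psi_R(x-y),\qquad R=KW_x^\gamma W_y^{1-\gamma}.
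$$
This is scale-free percolation with the kernel of the age-based model. Given the vertices, its edges are independent. By \eqref{rule} and \eqref{U},
\begin{equation}\label{dom}
\text{an edge of $G_n$ belongs to $H_K$ if its older endpoint $x$ satisfies $B\Phi_x\leq K$.}
\end{equation}
We shall use the bounds
\begin{equation}\label{psi}
\int\psi_R\leq CR,\qquad\int_{|x|^d>\ell}\psi_R\leq CR^\delta\ell^{1-\delta},\qquad(\psi_R*\psi_{R'})(x)\leq C\,\frac{R^\delta R'+R'^\delta R}{|x|^{d\delta}} .
\end{equation}
The last one follows from the first, since every point is at distance at least $|x|/2$ from $0$ or from $x$.

Write $\prob_o$ for the law obtained by adding a vertex $o$ at the origin, with a uniform birth time. All paths are self-avoiding. Fix $k\geq1$ and $h\geq1$, and put
\begin{equation}\label{defL}
L=C_0khK,
\end{equation}
where $C_0$ is a sufficiently large constant.

To make different parts of a path independent, we use color-coding \cite{AYZ}. Give the Poisson vertices independent uniform colors from $\{1,\ldots,k\}$. The color classes are independent Poisson processes with intensity $\mu/k\leq\mu$. A path $(o,x_1,\ldots,x_k)$ is \emph{well colored} if $x_i$ has color $i$ for every $i$. Given the graph, any one path is well colored with probability $k^{-k}$. Hence, for every property of paths that does not involve the colors,
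\begin{equation}\label{color}
\prob_o(\text{some path of length $k$ from $o$ has the property})\leq k^k\,\prob_o(\text{some well-colored one has it}).
\end{equation}

For $1\leq m\leq k$ and two added vertices $x,y$, let $q_m(x,y)$ be the probability that $H_K$ contains a path of length $m$ from $x$ to $y$ whose interior vertices have weights at most $W_x\wedge W_y$ and carry a prescribed sequence of distinct colors. This probability does not depend on the sequence, and it is symmetric in $x$ and $y$. Define
$$
\eta=\gamma+\gamma/\delta-1=(1-\gamma)(\rho-1)\geq0,\qquad b_m=1-\gamma+\fl{m/2}\eta .
$$
The next lemma plays the role of the connection lemmas in \cite{GLM,GGM}. It says that the exponent of the connection range grows only at every second step.

\begin{Lemma}[Connections through lighter vertices]\label{lem-q}
If $W_x\leq W_y$ and $W_x\leq\e^h$, then, for $1\leq m\leq k$,
$$
q_m(x,y)\leq\psi_R(x-y),\qquad\text{where }R=L^{2m-1}W_x^{b_m}W_y^\gamma .
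$$
\end{Lemma}

\begin{proof}
We use induction on $m$. The case $m=1$ follows from the definition of $H_K$. For $m\geq2$, split the path at its heaviest interior vertex $z$. The two parts use disjoint color classes and disjoint sets of marks, so Mecke's formula gives
$$
q_m(x,y)\leq\sum_{\substack{j+l=m\\ j,l\geq1}}\int_{W_z\leq W_x}q_j(x,z)\,q_l(z,y)\,\mu(dz).
$$
Write $u=W_z$. The induction hypothesis applies to the two factors, with ranges $L^{2j-1}u^{b_j}W_x^\gamma$ and $L^{2l-1}u^{b_l}W_y^\gamma$. We integrate over the position of $z$ using \eqref{psi}, and note that $W_x^{\gamma\delta}W_y^\gamma\leq W_x^\gamma W_y^{\gamma\delta}$. As the sum is symmetric in $j$ and $l$, we obtain
$$
q_m(x,y)\leq C\,\frac{L^{\delta(2m-2)}W_y^{\gamma\delta}}{|x-y|^{d\delta}}\sum_{j+l=m}W_x^\gamma\int_1^{W_x}u^{\delta b_j+b_l-2}\,du .
$$
The integral is at most $hW_x^{(\delta b_j+b_l-1)_+}$. Moreover, $\gamma=\delta b_2\leq\delta b_m$, and
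$$
\gamma+\delta b_j+b_l-1=\delta b_j+\fl{l/2}\eta\leq\delta\big(b_j+\fl{l/2}\eta\big)\leq\delta b_m .
$$
Each summand is therefore at most $hW_x^{\delta b_m}$. Since $Ckh\leq L^\delta$, we arrive at $q_m(x,y)\leq(R/|x-y|^d)^\delta$. Finally, $q_m\leq1$, because it is a probability.
\end{proof}

Truncating at one in every step of the induction is essential. Two nearby hubs have many common neighbors, and an expected number of paths would count the pair once for each of them.

\begin{Proposition}[Paths to heavy or distant vertices]\label{prop-rec}
Let $1\leq h_0\leq h_1\leq\cdots$, put $j=\fl{k/2}$, and define $L$ by \eqref{defL} with $h=h_j$. Consider paths $(x_0,\ldots,x_k)$ in $H_K$ with $x_0=o$ and $\log W_{x_i}\leq h_{\fl{i/2}}$ for all $i<k$.
\begin{itemize}
\item[\rm(a)] The $\prob_o$-probability that there is such a path with $\log W_{x_k}>h_j$ is at most
$$
L^{3k}\exp\Big\{-(1-\gamma)\Big(h_j-(\rho-1)\sum_{p<j}h_p\Big)\Big\}.
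$$
\item[\rm(b)] Let $\rho=1$ and $\ell>0$. The $\prob_o$-probability that there is such a path whose heaviest vertex is $x_k$, with $\log W_{x_k}\leq h$ and $|x_k|>k\ell^{1/d}$, is at most $L^{(2\delta+2)k}(\e^h/\ell)^{\delta-1}$.
\end{itemize}
\end{Proposition}

\begin{proof}
In both cases $x_k$ is the heaviest vertex. Let $0=k_0<k_1<\cdots<k_r=k$ be the indices at which the weight exceeds all earlier ones. There are at most $2^k$ choices for these indices. Put $m_i=k_i-k_{i-1}$, and write $z_i=x_{k_i}$ and $w_i=W_{z_i}$. The vertices strictly between $z_{i-1}$ and $z_i$ are lighter than both.

For well-colored paths, different segments use disjoint color classes and marks. Given $W_o=w_0$, the probability of a well-colored path with these indices is thus at most
\begin{equation}\label{skel}
\int\prod_{i=1}^rq_{m_i}(z_{i-1},z_i)\,\mu(dz_1)\cdots\mu(dz_r),
\end{equation}
where the integral runs over increasing weights that obey the stated restrictions. We apply Lemma \ref{lem-q} and integrate out the positions, starting with the last one. This bounds \eqref{skel} by
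\begin{equation}\label{weights}
C^kL^{2k}\,w_0^{1-\gamma}\int w_r^{\gamma-1}\prod_{i=1}^rw_{i-1}^{\fl{m_i/2}\eta}\;\frac{dw_1}{w_1}\cdots\frac{dw_r}{w_r}.
\end{equation}
Since $\fl{m_i/2}\leq\fl{k_i/2}-\fl{k_{i-1}/2}$ and $(h_p)$ is non-decreasing,
$$
\sum_{i=1}^r\fl{m_i/2}\log w_{i-1}\leq\sum_{i=1}^r\ \sum_{\fl{k_{i-1}/2}\leq p<\fl{k_i/2}}h_p=\sum_{p<j}h_p .
$$
The product in \eqref{weights} is therefore at most $\exp\{\eta\sum_{p<j}h_p\}$. Each of the integrals over $w_1,\ldots,w_{r-1}$ then contributes at most $h$, and $\E[W_o^{1-\gamma}]=1/\gamma$.

For (a), the integral over $w_r>\e^h$ equals $\e^{-(1-\gamma)h}/(1-\gamma)$. We sum over the indices and apply \eqref{color}. The claim follows, because $(Ckh)^kL^{2k}\leq L^{3k}$ and $\eta=(1-\gamma)(\rho-1)$.

For (b), we have $\eta=0$, and the integral over $w_r$ is at most $1/(1-\gamma)$. At least one of the $r\leq k$ segments satisfies $|z_i-z_{i-1}|^d>\ell$, and its range $R$ in Lemma \ref{lem-q} is at most $L^{2k}\e^h$. Using the second bound in \eqref{psi} for this segment gives an extra factor $(R/\ell)^{\delta-1}$. The probability is thus at most $kL^{3k}(L^{2k}\e^h/\ell)^{\delta-1}$, which implies the claim.
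\end{proof}

\section{Distances}
\label{sec-dist}

Let $v$ and $v'$ be independent uniformly chosen vertices of $G_n$. Write $\dist$ for the graph distance, and $v\conn v'$ for the event that it is finite. For a translation invariant property of vertices, Mecke's formula gives
\begin{equation}\label{palm}
\prob(v\text{ has the property})\leq2\,\prob_o(o\text{ has the property})+\prob(|X_n|<n/2),
\end{equation}
and the last term tends to zero. We need three results from the literature.

\begin{Theorem}[Jacob \& M\"orters (2015, 2017)]\label{thm-JM}
Construct all graphs $G_n$ from one marked Poisson process on $\R^d\times(0,1]$, by restricting it to $\T_n\times(0,1]$. Under the standing assumptions, the following hold.
\begin{itemize}
\item[\rm(a)] Almost surely there is a locally finite graph $G_\infty$ such that every vertex has the same neighbors in $G_n$ as in $G_\infty$ for all large $n$.
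\item[\rm(b)] Almost surely $G_\infty$ has at most one infinite component.
\item[\rm(c)] If $\gamma>\delta/(1+\delta)$, then the largest component $\mathcal C_n$ of $G_n$ satisfies
$$\lim_{\varepsilon\downarrow0}\limsup_{n\to\infty}\prob(|\mathcal C_n|\leq\varepsilon n)=0.$$
\end{itemize}
\end{Theorem}

Part (a) is \cite[Proposition 5]{JM15}, stated for general $d$ in \cite[Section 4]{JM17}. Part (b) is in \cite[Section 5.1]{JM17}, and part (c) is \cite[Theorem 1(a)]{JM17}. The lower bounds below use neither this theorem nor the assumption that $\varphi$ avoids the values $0$ and $1$.

\subsection{Doubly logarithmic asymptotics for $\rho>1$}

The heuristics from \cite{JM17} are as follows. A vertex of weight $w$ has about $w^\gamma$ young neighbors. The nearest vertex of weight $w'\gg w$ lies at distance about $(w')^{1/d}$, and each of these neighbors links to it with probability about $(w')^{-\delta(1-\gamma)}$. Two steps should therefore take us from weight $w$ to weight $w^\rho$. We first show that this can be achieved with summable losses in the exponent.

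\begin{Theorem}[Doubly logarithmic upper bound on distances]\label{thm-upper}
Assume \eqref{L} with $\rho>1$. Then
$$
\lim_{D\to\infty}\limsup_{n\to\infty}\prob\Big(v\conn v',\ \dist(v,v')>\frac{4\log\log n}{\log\rho}+D\Big)=0.
$$
\end{Theorem}

\begin{proof}
\emph{Common neighbors.} As in \cite{JM17,HM}, we connect old vertices through vertices born after time $1/2$. Condition on the graph at time $1/2$, and let $x\neq y$ be two of its vertices with
$$
Z_x(1/2)\geq M,\qquad Z_y(1/2)\geq M',\qquad|x-y|^d\leq V,
$$
where $1\leq M\leq M'\leq V$ and $M\leq n$. By \eqref{L} and positivity, $f(k)\geq ck$. A vertex $z$ born after time $1/2$ with $|z-x|^d\leq M$ satisfies $|z-y|^d\leq2^dV$. It therefore links to both $x$ and $y$ if $U_{xz}\leq c$ and $U_{yz}\leq c(M'/V)^\delta$. The number of such $z$ is Poisson, so the conditional probability that $x$ and $y$ have no common neighbor is at most
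\begin{equation}\label{common}
\exp\{-cM(M'/V)^\delta\}.
\end{equation}

Fix $b\in(\delta/(1+\delta),\gamma)$ and $b/\gamma<a<a'<1$. The \emph{core} consists of the vertices $x$ born before time $1/2$ with $Z_x(1/2)\geq n^b$. Apply \eqref{common} with $M=M'=n^b$ and $V=Cn$. Since $b(1+\delta)>\delta$, a union bound shows that, with probability tending to one, any two vertices of the core are at distance at most two.

\emph{A chain of hubs.} Let $A$ be large, and take $n$ large in terms of $A$. Define
$$
u_0=A,\qquad u_{j+1}=\big(\rho u_j-u_j^{2/3}\big)\wedge(a\log n),
$$
and let $J$ be the first index with $u_J=a\log n$. Without the truncation at $a\log n$, the sequence grows by a factor of at least $\sqrt\rho$ in each step. Hence $\sum_ju_j^{-1/3}\leq1/2$ for large $A$, and this in turn gives $u_j\geq A\rho^j/2$. It follows that
\begin{equation}\label{J}
J\leq\frac{\log\log n}{\log\rho}+1,\qquad\sum_{j\leq J}\frac1{u_j}\leq\frac CA .
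\end{equation}
Let $x_j$ be the oldest vertex of $X_n$ in the ball of volume $\e^{u_j}$ around the origin. Except with probability $C/u_j$, it exists and
$$
\e^{-u_j-\sqrt{u_j}}\leq s_{x_j}\leq\e^{-u_j+\sqrt{u_j}},
$$
so that $s_{x_j}\in[n^{-a'},1/2)$. Given $x_j$ and its birth time, the younger vertices still form a Poisson process. By Lemma \ref{lem-low} with $y=\sqrt{u_j}$, except with a further probability $C/u_j$,
$$
Z_{x_j}(1/2)\geq M_j:=\exp\{\gamma u_j-2\sqrt{u_j}\}.
$$
For large $n$ we have $M_J\geq n^b$, so that $x_J$ is then in the core.

Next, $|x_j-x_{j+1}|^d\leq C\e^{u_{j+1}}$. Since $\delta(1-\gamma)=\gamma/\rho$ and $u_{j+1}\leq\rho u_j-u_j^{2/3}$,
$$
M_j\big(M_{j+1}\e^{-u_{j+1}}\big)^\delta\geq\exp\Big\{\gamma u_j-\frac\gamma\rho u_{j+1}-C\sqrt{u_j}\Big\}\geq\exp\{cu_j^{2/3}\}.
$$
By \eqref{common}, $\dist(x_j,x_{j+1})\leq2$ except with probability $C/u_j$. In view of \eqref{J}, with probability at least $1-C/A$, the vertex $x_0$ lies within distance $2J$ of the core, and its component has at least $n^b$ vertices. Adding $o$ preserves this event.

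\emph{Entering the chain.} Since the torus is translation invariant, we may place $o$ uniformly in the unit cube and center the balls at $o$. The law of the resulting marked point process is absolutely continuous with respect to the original one. Thus parts (a) and (b) of Theorem \ref{thm-JM} apply to it.

The vertex $x_0$ is the same for all large $n$. When it exists, either $o$ or $x_0$ lies in a finite component of $G_\infty$, or the two are connected in $G_\infty$. Choose $D_0=D_0(A)$ so that, except with probability $1/A$, this finite component has at most $D_0$ vertices or the connecting path has length at most $D_0$. Each alternative involves the neighbors of finitely many vertices, so it also holds in $G_n$ for all large $n$.

Call a vertex \emph{remote} if its component has more than $D_0$ vertices and its distance to the core exceeds $D_0+2J$. Combining the last two steps gives
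$$
\limsup_{n\to\infty}\prob_o(o\text{ is remote})\leq C/A.
$$
By \eqref{palm}, the same bound holds for $v$ and for $v'$. The probability that $v$ and $v'$ lie in a common component with at most $D_0$ vertices tends to zero. Therefore
$$
\limsup_{n\to\infty}\prob\big(v\conn v',\ \dist(v,v')>4J+2D_0+2\big)\leq C/A.
$$
The theorem follows from \eqref{J}, since $A$ is arbitrarily large.
\end{proof}

We next show that no other strategy saves more than a bounded number of steps.

\begin{Theorem}[Doubly logarithmic lower bound on distances]\label{thm-lower}
Assume \eqref{U} with $\rho>1$. Then
$$
\lim_{D\to\infty}\limsup_{n\to\infty}\prob\Big(\dist(v,v')<\frac{4\log\log n}{\log\rho}-D\Big)=0.
$$
\end{Theorem}

\begin{proof}
We work under $\prob_o$, with a large parameter $A$. Constants do not depend on $A$ or $n$.

\emph{Comparison at each scale.} Fix $\theta$ with $1<\theta<\delta\wedge(1/\gamma)$. Then $\varphi(u)\leq Bu^{-\theta}$, and $(1-\gamma)\theta<1$ because $\gamma>1/2$. Let $x$ and $y$ be added vertices with birth times $s<t$, one of which may be $o$. The mark $U_{xy}$ is independent of $Z_x(t-)$. By Lemma \ref{lem-up}, the probability that $x$ and $y$ are adjacent in $G_n$ is at most
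$$
B\,(t|x-y|^d)^{-\theta}\,(t/s)^{\gamma\theta}\,\E[\Phi_x^\theta]\leq C|x-y|^{-d\theta}s^{-\gamma\theta}t^{-(1-\gamma)\theta}.
$$
Integrating over the birth times gives $C|x-y|^{-d\theta}$.

Put $Q=1+2/(\theta-1)$, $V_k=\exp\{AQ^k\}$ and $\Lambda_k=\{x\in\T_n\colon|x|^d\leq V_k\}$. The expected number of edges between $\Lambda_k$ and the complement of $\Lambda_{k+1}$ is at most $CV_kV_{k+1}^{1-\theta}\leq C/V_k$. By Lemma \ref{lem-up}, the expected number of vertices $x\in\Lambda_k$ with $\Phi_x>4\log V_k$ is also at most $C/V_k$. Outside an event of probability $C\e^{-A}$, there is no such edge or vertex for any $k\geq0$. Paths of length $k$ from $o$ then stay in $\Lambda_k$. By \eqref{dom}, for every $k$,
\begin{equation}\label{scale}
\text{all paths of length at most $k$ from $o$ in $G_n$ are paths in $H_{K_k}$,}\qquad K_k=4BAQ^k .
\end{equation}

\emph{Growth of the weights.} Define recursively
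$$
h_j=(\rho-1)\sum_{p<j}h_p+A(j+1)^3,\qquad j\geq0.
$$
Then $h_0=A$ and $h_{j+1}=\rho h_j+A\big((j+2)^3-(j+1)^3\big)$, so that
\begin{equation}\label{hj}
A\rho^j\leq h_j\leq CA\rho^j .
\end{equation}
We claim that, with probability tending to one as $A\to\infty$, uniformly in $n$,
\begin{equation}\label{cap}
\text{every path $(o=x_0,x_1,\ldots)$ in $G_n$ satisfies $\log W_{x_i}\leq h_{\fl{i/2}}$ for all $i$.}
\end{equation}
The inequality for $i=0$ fails with probability $\e^{-A}$. Suppose that \eqref{scale} holds and that a path first violates the inequality at index $k\geq1$. Then the event in Proposition \ref{prop-rec}(a) occurs with $K=K_k$. By \eqref{hj}, the corresponding $L$ satisfies $\log L\leq C(k+\log A)$. Since $\fl{k/2}+1\geq k/2$, the probability that this happens for some $k$ is at most
$$
\sum_{k\geq1}\exp\big\{Ck(k+\log A)-(1-\gamma)Ak^3/8\big\},
$$
which tends to zero as $A\to\infty$. This proves the claim.

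\emph{Spatial reach.} Fix $j\geq1$ and $\ell>0$. Consider paths of length at most $2j$ from $o$ in $H_{K_{2j}}$ that obey the weight bounds in \eqref{cap}. The $i$th edge of such a path has range at most $K_{2j}\exp\{h_{\fl{i/2}}\}$, and the measure $w^{-2}dw$ has total mass one. By Mecke's formula and \eqref{psi}, the expected number of these paths whose last edge is longer than $\ell^{1/d}$ is at most
$$
2j\,\ell^{1-\delta}\prod_{i=1}^{2j}\big(CK_{2j}\exp\{h_{\fl{i/2}}\}\big)^\delta\leq\ell^{1-\delta}\exp\{C_1A\rho^j\},
$$
for a constant $C_1$. Here we used \eqref{hj}. Take $\ell=n^{1/2}$, and let $j$ be the largest integer with $C_1A\rho^j\leq(\delta-1)(\log n)/4$. The bound then tends to zero as $n\to\infty$, and
\begin{equation}\label{jn}
j\geq\frac{\log\log n}{\log\rho}-C\log A .
\end{equation}

Call a vertex \emph{confined} if all vertices within graph distance $2j$ of it lie within torus distance $2jn^{1/(2d)}$ of it. We have shown that $\limsup_n\prob_o(o\text{ is not confined})$ tends to zero as $A\to\infty$. By \eqref{palm}, the same is true for $v$ and $v'$. If both are confined and $\dist(v,v')\leq4j$, then $|v-v'|\leq4jn^{1/(2d)}$. The latter event has probability $o(1)$, because distinct uniformly chosen vertices have independent uniform positions. Together with \eqref{jn}, this completes the proof.
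\end{proof}

The two bounds combine to give our main result.

\begin{Corollary}[Typical distances in the ultra-small regime]\label{cor-main}
Let $f$ and $\varphi$ satisfy the standing assumptions with $\gamma>\delta/(1+\delta)$, and condition on $v\conn v'$.
\begin{itemize}
\item[\rm(a)] As $n\to\infty$,
$$
\frac{\dist(v,v')}{\log\log n}\stackrel{\prob}{\longrightarrow}\frac4{\log\rho}=\frac4{|\log(\delta(\tau-2))|}.
$$
\item[\rm(b)] If $f(k)=\gamma k+O(1)$ and $\varphi(u)\asymp u^{-\delta}$ as $u\to\infty$, then the variables
$$\dist(v,v')-\frac{4\log\log n}{\log\rho}$$
are tight as $n\to\infty$.
\end{itemize}
\end{Corollary}

\begin{proof}
By Theorem \ref{thm-JM}(c), $\liminf_n\prob(v\conn v')>0$, so the conditioning changes probabilities by at most a constant factor. In case (b), both \eqref{U} and \eqref{L} hold with the true exponents, and we apply Theorems \ref{thm-upper} and \ref{thm-lower}. In case (a), we apply them with $(\gamma-\varepsilon,\delta+\varepsilon)$ and $(\gamma+\varepsilon,\delta-\varepsilon)$, respectively, and let $\varepsilon\downarrow0$.
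\end{proof}

\subsection{Lower bounds on distances for $\rho\leq1$}

When $\rho\leq1$, a passage through lighter vertices no longer increases the exponent of the connection range. This leads to much larger distances.

\begin{Theorem}[Distances outside the ultra-small regime]\label{thm-small}
Let $f$ and $\varphi$ satisfy the standing assumptions with $\gamma\leq\delta/(1+\delta)$. Then $\dist(v,v')/\log\log n\to\infty$ in probability. If $\gamma<\delta/(1+\delta)$, or if \eqref{U} holds with the true exponents, then there is a $c_0>0$ such that
$$
\lim_{n\to\infty}\prob\Big(\dist(v,v')>c_0\frac{\log n}{\log\log n}\Big)=1.
$$
\end{Theorem}

\begin{proof}
The bound \eqref{U} holds with exponents for which $\rho$ is larger than one but arbitrarily close to it. The first claim therefore follows from Theorem \ref{thm-lower}.

For the second claim, we may assume \eqref{U} with $\rho=1$. Indeed, if $\gamma<\delta/(1+\delta)$, we can decrease $\delta$ slightly and then increase $\gamma$ to $\delta/(1+\delta)$. By Lemma \ref{lem-up}, with $\prob_o$-probability tending to one, $\Phi_x\leq4\log n$ for all vertices $x$. By \eqref{dom}, we then have $G_n\subset H_K$ with $K=4B\log n$.

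Put $k_n=c_0\log n/\log\log n$. We apply Proposition \ref{prop-rec} for every $k\leq k_n$, with $h_p=(\log n)/4$ for all $p$ and with $\ell=n^{1/2}$. For large $n$ we have $L\leq(\log n)^4$, and hence $L^k\leq n^{4c_0}$. Also, $\prob_o(W_o>n^{1/4})\to0$. For small $c_0$, the following two statements thus hold with $\prob_o$-probability tending to one. By part (a), no path of length at most $k_n$ from $o$ contains a vertex of weight above $n^{1/4}$. By part (b), every such path that ends at its heaviest vertex ends within torus distance $k_nn^{1/(2d)}$ of $o$.

By \eqref{palm}, these statements hold for $v$ and $v'$ with probability tending to one. If also $\dist(v,v')\leq k_n$, then splitting a shortest path at its heaviest vertex shows that $|v-v'|\leq2k_nn^{1/(2d)}$. This has probability $o(1)$.
\end{proof}

\section{Further work}
\label{sec-disc}

We have located the ultra-small regime of the spatial preferential attachment model and determined the typical distance within it. Several finer questions remain.\medskip

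\noindent\textbf{Fluctuations.} Corollary \ref{cor-main}(b) gives tightness but no limit law. Do the centered distances converge along sequences on which the fractional part of $\log\log n/\log\rho$ converges? We expect the limit to be determined by the growth rates of the largest degrees around the two endpoints.\medskip

\noindent\textbf{Slowly varying corrections.} Our proofs allow losses in the exponents that are summable along doubly exponential scales. It would be interesting to characterize the rules $f$ and profiles $\varphi$ for which the centering $4\log\log n/\log\rho$ remains correct up to a bounded error.\medskip

\noindent\textbf{Distances for $\rho\leq1$.} We have no upper bound to match Theorem \ref{thm-small}. Is $\log n/\log\log n$ the true order when $\rho=1$, $f$ is affine and $\varphi(u)\asymp u^{-\delta}$? For $\rho<1$, we expect that the factor $\log\log n$ can be removed. This would require a comparison that loses only a constant factor per edge.\medskip

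\noindent\textbf{Diameter.} Our results concern typical pairs of vertices. The diameter of the giant component also depends on long chains of vertices of low degree, which the present method does not control.

\begin{thebibliography}{99}

\bibitem{AYZ}
Alon, N., Yuster, R. and Zwick, U., Color-coding. \textit{J. ACM} \textbf{42}, 844--856, 1995.

\bibitem{BGT}
Bingham, N.H., Goldie, C.M. and Teugels, J.L., \textit{Regular Variation}. Cambridge University Press, 1987.

\bibitem{DHH}
Deijfen, M., van der Hofstad, R. and Hooghiemstra, G., Scale-free percolation. \textit{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{49}, 817--838, 2013.

\bibitem{DMM}
Dereich, S., M\"onch, C. and M\"orters, P., Typical distances in ultrasmall random networks. \textit{Adv. Appl. Probab.} \textbf{44}, 583--601, 2012.

\bibitem{DomHofHoo}
Dommers, S., van der Hofstad, R. and Hooghiemstra, G., Diameters in preferential attachment models. \textit{J. Stat. Phys.} \textbf{139}, 72--107, 2010.

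\bibitem{GGM}
Gracar, P., Grauer, A. and M\"orters, P., Chemical distance in geometric random graphs with long edges and scale-free degree distribution. \textit{Comm. Math. Phys.} \textbf{395}, 859--906, 2022.

\bibitem{GLM}
Gracar, P., L\"uchtrath, L. and M\"orters, P., Percolation phase transition in weight-dependent random connection models. \textit{Adv. Appl. Probab.} \textbf{53}, 1090--1114, 2021.

\bibitem{GM}
Gracar, P. and M\"onch, C., Spatial preferential attachment models: robustness revisited. Preprint, arXiv:2610.29853, 2026.

\bibitem{HM}
Hirsch, C. and M\"onch, C., Distances and large deviations in the spatial preferential attachment model. \textit{Bernoulli} \textbf{26}, 927--947, 2020.

\bibitem{JM15}
Jacob, E. and M\"orters, P., Spatial preferential attachment networks: power laws and clustering coefficients. \textit{Ann. Appl. Probab.} \textbf{25}, 632--662, 2015.

\bibitem{JM17}
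Jacob, E. and M\"orters, P., Robustness of scale-free spatial networks. \textit{Ann. Probab.} \textbf{45}, 1680--1722, 2017.

\bibitem{JK}
Jorritsma, J. and Komj\'athy, J., Distance evolutions in growing preferential attachment graphs. \textit{Ann. Appl. Probab.} \textbf{32}, 4356--4397, 2022.

\bibitem{LP}
Last, G. and Penrose, M., \textit{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\end{thebibliography}
\end{document}
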